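\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The Weyl-type formula for biharmonic Steklov eigenvalues]
{A short proof of the Weyl-type asymptotic formula for biharmonic Steklov eigenvalues on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a relatively compact $C^2$ domain in a Riemannian manifold, and let $\varrho\ge0$ be a bounded measurable weight on $\partial\Omega$. We give a short proof of Liu's asymptotic formula for the eigenvalues of the problem $\Delta^2u=0$ in $\Omega$, $u=\Delta u+\lambda\varrho\,\partial_\nu u=0$ on $\partial\Omega$. A conformal factor and one cut-off function transfer the problem to a product cylinder, where it is explicit. The only spectral asymptotics used are the classical ones for the Laplacian of a smooth closed manifold.
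\end{abstract}

\maketitle

\section{Introduction}

Since the work of Weyl, it has been a guiding principle that the growth of the eigenvalues of an elliptic problem is decided by its terms of highest order. When the spectral parameter stands in the boundary condition, only the boundary values of those terms should matter. Here we turn this principle directly into a proof for a problem of fourth order.

Consider a Riemannian manifold $(\mathcal M,g)$ of dimension $n\ge2$ and a bounded (that is, relatively compact) domain $\Omega\subset\mathcal M$ with non-empty $C^2$ boundary. Write $\nu$ for the inward unit normal, and $dV$, $ds$ for the elements of volume and area. Given a bounded measurable function $\varrho\ge0$ on $\partial\Omega$, the biharmonic Steklov problem is
\begin{equation}\label{problem}
\begin{cases}
\Delta_g^2u=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
\Delta_gu+\lambda\varrho\,\partial_\nu u=0&\text{on }\partial\Omega.
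\end{cases}
\end{equation}
It occurs in the theory of supported plates and in a priori bounds for harmonic functions (see \cite{FGW}, \cite{Fi}, \cite{KS}). As usual it is understood variationally: $0\ne u\in H^2(\Omega)\cap H^1_0(\Omega)$ and
\[
\int_\Omega\Delta_gu\,\Delta_gv\,dV=\lambda\int_{\partial\Omega}\varrho\,\partial_\nu u\,\partial_\nu v\,ds
\qquad\text{for all }v\in H^2(\Omega)\cap H^1_0(\Omega).
\]
We list the eigenvalues with multiplicity as $0<\lambda_1\le\lambda_2\le\cdots$, and put
\[
A(\tau)=\#\{k:\lambda_k\le\tau\}.
\]

The second order counterpart of \eqref{problem} is the harmonic Steklov problem $\Delta_gv=0$ in $\Omega$, $\partial_\nu v+\eta\varrho v=0$ on $\partial\Omega$. Its eigenvalues satisfy
\begin{equation}\label{sandgren}
\#\{k:\eta_k\le\tau\}\sim\frac{\omega_{n-1}\tau^{n-1}}{(2\pi)^{n-1}}\int_{\partial\Omega}\varrho^{n-1}ds
\qquad\text{as }\tau\to+\infty,
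\end{equation}
with $\omega_{n-1}$ the volume of the unit ball in $\mathbb R^{n-1}$. This is due to Sandgren \cite{Sa} for $C^2$ boundaries. Rougher data were treated by Agranovich \cite{Ag}, Karpukhin, Lagac\'e and Polterovich \cite{KLP}, and Rozenblum \cite{Ro}.

For \eqref{problem} with smooth data, the asymptotics can be found by pseudodifferential methods (see \cite{BS1}, \cite{Liu2}). The formula for $C^2$ boundaries and bounded weights was stated by Liu \cite{Liu1}, whose argument divides a boundary layer into small cells. Fern\'andez Bonder, Pinasco and Salort \cite{FPS} recently pointed out that the counting function meant to give the upper bound in that argument is infinite. They gave a different proof, which also covers $C^{1,1}$ boundaries, Lipschitz metrics and weights in $L^p$, $p>n-1$. They multiply a harmonic function by a specially constructed defining function, compute the energy of the product by a Pohozaev identity and weighted estimates, and show by Hardy's inequality that this energy is almost minimal. The question is thereby reduced to the law \eqref{sandgren} for non-smooth data.

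The proof below needs neither that comparison nor \eqref{sandgren}. It establishes Liu's theorem in the following form, in which orientability plays no role.

\begin{theorem}\label{main}
Let $\mathcal M$ be a smooth manifold of dimension $n\ge2$ with a locally Lipschitz (for instance, $C^1$) Riemannian metric $g$. Let $\Omega\subset\mathcal M$ be a bounded domain with non-empty $C^2$ boundary, and let $0\le\varrho\in L^\infty(\partial\Omega)$. Then
\begin{equation}\label{weyl}
\lim_{\tau\to+\infty}\frac{A(\tau)}{\tau^{n-1}}=\frac{\omega_{n-1}}{(4\pi)^{n-1}}\int_{\partial\Omega}\varrho^{n-1}ds.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
If moreover $\varrho\equiv1$, then
\[
\lambda_k\sim4\pi\left(\frac{k}{\omega_{n-1}\vol(\partial\Omega)}\right)^{1/(n-1)}\qquad\text{as }k\to+\infty.
\]
\end{corollary}

The idea is the following. Suppose that $\varrho$ is smooth and positive, and extend it to $\bar\Omega$. Up to terms of lower order, the substitution
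\[
g\mapsto\varrho^2g,\qquad u\mapsto\varrho^{2-n/2}u
\]
preserves $\int|\Delta_gu|^2dV$ and turns the weight into $1$. In a thin collar of the boundary, $\varrho^2g$ is uniformly close to a smooth product metric. Cutting a function off to this collar again creates only terms of lower order. All such terms are compact, so they are small on a subspace of finite codimension. We may therefore replace $\Omega$ by a cylinder, where the eigenvalues are asymptotic to twice the square roots of the Laplace eigenvalues of the base. A trace estimate on the cylinder then lets us pass from smooth weights to bounded ones.

Several ingredients come from earlier work. The neglect of compact terms (Lemma \ref{transfer}) and the approximation of a weight in an integral norm follow the scheme of Birman and Solomyak \cite{BS2}; see also \cite{KLP}, \cite{Ro}. Comparison with a cylinder is familiar for second order Steklov problems (see \cite{CEG}, \cite{CGH}), and it is used with a cut-off for a second order problem with smooth data in \cite[Theorem 1.7]{FPS}. A boundary weight is traded for a conformal factor in \cite{KLP}, for the harmonic problem on surfaces. The exponent $2-n/2$ is the one in the conformal covariance of the Paneitz operator \cite{Pa}. The computation on the cylinder is an instance of Fichera's duality \cite{Fi}; fourth order Steklov spectra of cylinders are also computed in \cite{XYY}. Our contribution is to combine these devices and apply them to the fourth order form itself.

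Section 2 collects what is needed about counting functions. Section 3 treats the cylinder, and Section 4 contains the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Compact transformations and eigenvalues}

Throughout, $d=n-1$, functions are real, and a \emph{weight} is a non-negative bounded measurable function on the boundary.

Let $G$ be a compact non-negative self-adjoint transformation of a Hilbert space. For $\tau>0$ let $N(\tau,G)$ be the number of its eigenvalues that are at least $1/\tau$. The min-max principle says that
\begin{equation}\label{minmax}
N(\tau,G)=\max\{\dim E:\ \|u\|^2\le\tau\langle Gu,u\rangle\text{ for all }u\in E\},
\end{equation}
where $E$ runs over linear subspaces. It implies Weyl's inequality:
\begin{equation}\label{sum}
N(\tau,G)\le\sum_{i=1}^lN(\tau_i,G_i)\qquad\text{if}\quad G\le\sum_{i=1}^lG_i\quad\text{and}\quad\frac1\tau=\sum_{i=1}^l\frac1{\tau_i}.
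\end{equation}
Indeed, a subspace of larger dimension contains some $u\ne0$ orthogonal to all the eigenvectors counted on the right, and then $\langle Gu,u\rangle<\|u\|^2/\tau$.

By Whitney's smoothing theorem, every compact $C^2$ manifold with boundary is $C^2$-diffeomorphic to a $C^\infty$ one (see \cite[Chapter 2]{Hi}). Such a diffeomorphism preserves $H^2$ and $H^1_0$, and it takes Lipschitz metrics to Lipschitz metrics. \emph{We therefore assume from now on that $\bar\Omega$ is a $C^\infty$ manifold with boundary and that $g$ is Lipschitz.}

Let $X$ be any compact $C^\infty$ manifold with a Lipschitz metric, each component of which has non-empty boundary. Put $\cH(X)=H^2(X)\cap H^1_0(X)$. By the $H^2$ regularity of the Dirichlet problem (\cite[Theorems 8.8 and 8.12]{GT}, in local charts), $\Delta:\cH(X)\to L^2(X)$ is an isomorphism. Thus $\cH(X)$ is a Hilbert space under the norm $\|u\|_X=\|\Delta u\|_{L^2(X)}$, and
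\begin{equation}\label{elliptic}
\|u\|_{H^2(X)}\le C\|u\|_X.
\end{equation}
By the Rellich and trace theorems, the inclusion $\cH(X)\to H^1(X)$ and the map $\partial_\nu:\cH(X)\to L^2(\partial X)$ are compact. Hence every weight $w$ defines a compact non-negative self-adjoint transformation $G_w$ of $\cH(X)$ by
\[
\langle G_wu,u\rangle_X=[u]_w:=\int_{\partial X}w\,(\partial_\nu u)^2ds.
\]
We write $A_X(\tau,w)=N(\tau,G_w)$. For $X=\bar\Omega$ the positive eigenvalues of $G_\varrho$ are the numbers $1/\lambda_k$, so that $A(\tau)=A_\Omega(\tau,\varrho)$.

\begin{lemma}\label{transfer}
Let $X,X'$ be two such manifolds, with weights $w,w'$. Let $a>1$ and $C>0$, and let $J:\cH(X)\to\cH(X')$ be a linear map such that
\[
\|Ju\|_{X'}\le a\|u\|_X+C\|u\|_{H^1(X)},\qquad [u]_w\le a\,[Ju]_{w'}
\]
for all $u$. Then there is an integer $m$, depending only on $X$, $a$ and $C$, such that
\[
A_X(\tau,w)\le A_{X'}(a^5\tau,w')+m\qquad\text{for all }\tau>0.
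\]
\end{lemma}

\begin{proof}
Since $\cH(X)\to H^1(X)$ is compact, we have $C\|u\|_{H^1(X)}\le(a^2-a)\|u\|_X$ on a subspace $F$ of finite codimension $m$. Let $E$ attain the maximum in \eqref{minmax} for $G_w$. For $u\in E\cap F$,
\[
\|Ju\|_{X'}^2\le a^4\|u\|_X^2\le a^4\tau\,[u]_w\le a^5\tau\,[Ju]_{w'}.
\]
The last two inequalities also show that $J$ is injective on $E\cap F$. So $J(E\cap F)$ has dimension at least $\dim E-m$, and we apply \eqref{minmax} to it.
\end{proof}

\section{Biharmonic Steklov eigenvalues on a product cylinder}

Let $(\Sigma,h)$ be a closed $d$-dimensional manifold, not necessarily connected, with a smooth metric and volume element $ds_h$. Let $\{\phi_k\}$ be an orthonormal basis of $L^2(\Sigma)$ with $-\Delta_h\phi_k=\mu_k^2\phi_k$ and $0\le\mu_1\le\mu_2\le\cdots$. We use the classical facts
\begin{align}
\#\{k:\mu_k\le R\}&\sim\frac{\omega_d\vol(\Sigma,h)}{(2\pi)^d}R^d&&\text{as }R\to+\infty,\label{classical}\\
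\sum_{\mu_k\le R}\phi_k(x)^2&\le C(1+R)^d&&\text{for }x\in\Sigma,\ R\ge0.\label{pointwise}
\end{align}
Both come from the formula $\sum_ke^{-s\mu_k^2}\phi_k(x)^2\sim(4\pi s)^{-d/2}$, which holds uniformly in $x$ as $s\to0$ (see \cite[Chapter VI]{Ch}). For \eqref{pointwise}, take $s=(1+R)^{-2}$.

Let $Z=\Sigma\times[0,1]$ carry the metric $g_0=h+dt^2$. A weight $w$ on $\Sigma$ is placed on the face $t=0$ and extended by zero to the face $t=1$.

\begin{lemma}\label{cylinder}
We have
\begin{equation}\label{cyl1}
\lim_{\tau\to+\infty}\tau^{-d}A_Z(\tau,1)=\frac{\omega_d}{(4\pi)^d}\vol(\Sigma,h).
\end{equation}
Moreover, there is $C=C(\Sigma,h)$ such that for every weight $w\le1$ and $0<\e<1$,
\begin{equation}\label{cyl2}
\limsup_{\tau\to+\infty}\tau^{-d}A_Z(\tau,w)\le C\Big(\e^d+\frac1\e\int_\Sigma w\,ds_h\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
p_k(t)=\frac{\sinh(\mu_k(1-t))}{\sinh\mu_k},\qquad
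\frac1{\gamma_k}=\int_0^1p_k^2\,dt=\frac{\coth\mu_k}{2\mu_k}-\frac1{2\sinh^2\mu_k},
\]
with $p_k=1-t$ and $\gamma_k=3$ if $\mu_k=0$. Then $\gamma_k\sim2\mu_k$ as $k\to\infty$. Also $\gamma_k\ge2\mu_k$, because $0\le p_k(t)\le e^{-\mu_kt}$.

Define $T:\cH(Z)\to L^2(\Sigma)$ by $Tu=\partial_tu(\cdot,0)$. The function $p_k(t)\phi_k(x)$ is harmonic in $Z$, equals $\phi_k$ at $t=0$, and vanishes at $t=1$. Green's formula gives
\[
(Tu,\phi_k)_{L^2(\Sigma)}=-(\Delta_{g_0}u,\,p_k\phi_k)_{L^2(Z)}\qquad\text{for all }u\in\cH(Z),
\]
which means that $\Delta_{g_0}T^*\phi_k=-p_k\phi_k$. Hence $\langle T^*\phi_k,T^*\phi_l\rangle_Z=\delta_{kl}/\gamma_k$, that is, $TT^*\phi_k=\phi_k/\gamma_k$. Now $G_w=(\sqrt w\,T)^*(\sqrt w\,T)$ has the same non-zero eigenvalues, with multiplicity, as
\begin{equation}\label{K}
K=\sqrt w\,TT^*\sqrt w=\sum_k\frac1{\gamma_k}\,(\,\cdot\,,\sqrt w\,\phi_k)_{L^2(\Sigma)}\,\sqrt w\,\phi_k.
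\end{equation}
In particular $A_Z(\tau,1)=\#\{k:\gamma_k\le\tau\}$, and \eqref{cyl1} follows from \eqref{classical}.

For \eqref{cyl2}, split the sum \eqref{K} as $K_1+K_2+K_3$, according as $\gamma_k\le\e\tau$, $\ \e\tau<\gamma_k\le4\tau$, or $\gamma_k>4\tau$. Since $\mu_k\le\gamma_k$ and $w\le1$, the bound \eqref{pointwise} and its integral over $\Sigma$ give
\[
\rank K_1\le C(1+\e\tau)^d,\qquad
\tr K_2\le\frac{C(1+4\tau)^d}{\e\tau}\int_\Sigma w\,ds_h,\qquad
\|K_3\|\le\frac1{4\tau}.
\]
Thus $N(3\tau,K_3)=0$, and by \eqref{sum},
\[
A_Z(\tau,w)\le N(3\tau,K_1)+N(3\tau,K_2)\le\rank K_1+3\tau\tr K_2.
\]
Dividing by $\tau^d$ and letting $\tau\to+\infty$, we obtain \eqref{cyl2}.
\end{proof}

\section{Proofs of main results}

From now on $\Sigma=\partial\Omega$.

\begin{lemma}\label{collar}
Let $r$ be a smooth positive function on $\Sigma$, and let $c>1$. Then there are an integer $m$ and a smooth metric $h$ on $\Sigma$, with
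\begin{equation}\label{area}
c^{-1}r^d\,ds\le ds_h\le c\,r^d\,ds,
\end{equation}
such that the cylinder $Z$ over $(\Sigma,h)$ satisfies
\begin{equation}\label{compare}
A_Z(\tau/c,w)-m\le A_\Omega(\tau,rw)\le A_Z(c\tau,w)+m
\end{equation}
for all weights $w$ and all $\tau>0$.
\end{lemma}

\begin{proof}
Extend $r$ to a smooth positive function on $\bar\Omega$, and put $\psi=r^{2-n/2}$. Let $\e>0$ be small. Below, $C$ and the constants in $O(\e)$ depend only on $\Omega$, $g$ and $r$, while $C_\e$ may also depend on the choices made for this $\e$.

Choose a smooth metric $\tilde g$ on $\bar\Omega$ with $|\tilde g-r^2g|_g<\e$, and let $h$ be the metric that it induces on $\Sigma$. The boundary normal coordinates of $\tilde g$ smoothly identify a collar of $\Sigma$ in $\bar\Omega$ with $U=\Sigma\times[0,\delta]\subset Z$, where $0<\delta<1$. At $t=0$ we have $\tilde g=h+dt^2=g_0$. After decreasing $\delta$, we therefore have $|g_0-r^2g|_g<\e$ on all of $U$. Consequently
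\begin{equation}\label{measures}
dV_{g_0}=(1+O(\e))\,r^n\,dV\ \text{ on }U,\qquad ds_h=(1+O(\e))\,r^{n-1}ds\ \text{ on }\Sigma.
\end{equation}

Let $u\in\cH(\Omega)$ be supported in $\Sigma\times[0,\delta)$, and regard $\psi u$ as an element of $\cH(Z)$. The function $u$ and its tangential derivatives vanish on $\Sigma$, so that there
\[
|\partial_t(\psi u)|=\psi\,|du|_{g_0}=(1+O(\e))\,\psi r^{-1}|du|_g=(1+O(\e))\,\psi r^{-1}|\partial_\nu u|.
\]
Since $\psi^2r^{-2}r^{n-1}=r$, it follows that
\begin{equation}\label{boundary}
\int_\Sigma w\,(\partial_t(\psi u))^2ds_h=(1+O(\e))\int_\Sigma rw\,(\partial_\nu u)^2ds.
\end{equation}
Next, $\psi r^{-2}=r^{-n/2}$. So in a finite atlas of $\bar\Omega$, fixed independently of $\e$,
\[
\Delta_{g_0}(\psi u)=r^{-n/2}\Delta_gu+\psi\sum_{i,j}\big(g_0^{ij}-r^{-2}g^{ij}\big)\partial_i\partial_ju+L_\e u,
\]
where $L_\e$ is a first order operator. Its coefficients are bounded because $g$ is Lipschitz. Take norms in $L^2(U,dV_{g_0})$. By \eqref{measures}, the first term on the right has norm $(1+O(\e))\|u\|_\Omega$. The second has norm at most $C\e\|u\|_{H^2(\Omega)}$. Using \eqref{elliptic} for the fixed manifold $(\bar\Omega,g)$, we conclude that
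\begin{equation}\label{interior}
\big|\,\|\psi u\|_Z-\|u\|_\Omega\,\big|\le C\e\|u\|_\Omega+C_\e\|u\|_{H^1(\Omega)}.
\end{equation}

Finally, take a smooth function $\chi(t)$ supported in $[0,\delta)$, with $0\le\chi\le1$ and $\chi=1$ near $t=0$. On both $X=\bar\Omega$ and $X=Z$, the identity $\Delta(\chi f)=\chi\Delta f+2\langle\nabla\chi,\nabla f\rangle+f\Delta\chi$ gives
\begin{equation}\label{cutoff}
\|\chi f\|_X\le\|f\|_X+C_\e\|f\|_{H^1(X)}\qquad\text{for all }f\in\cH(X).
\end{equation}
Define $J:\cH(\Omega)\to\cH(Z)$ and $J':\cH(Z)\to\cH(\Omega)$ by
\[
Jf=\psi\chi f,\qquad J'v=\psi^{-1}\chi v.
\]
Apply \eqref{interior} to $u=\chi f$ and to $u=J'v$, and then use \eqref{cutoff}. For small $\e$ we get
\begin{align*}
\|Jf\|_Z&\le(1+C\e)\|f\|_\Omega+C_\e\|f\|_{H^1(\Omega)},\\
\|J'v\|_\Omega&\le(1+C\e)\|v\|_Z+C_\e\|v\|_{H^1(Z)}.
\end{align*}
Since $\chi=1$ near $\Sigma$, formula \eqref{boundary} for the same two functions gives
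\[
[f]_{rw}\le(1+C\e)[Jf]_w,\qquad [v]_w\le(1+C\e)[J'v]_{rw}.
\]
So Lemma \ref{transfer} applies to both $J$ and $J'$ with $a=1+C\e$. If $\e$ is small enough, then $a^5\le c$, which proves \eqref{compare}, and \eqref{measures} implies \eqref{area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a weight $w$, let $\overline D(w)$ and $\underline D(w)$ be the upper and lower limits of $\tau^{-d}A_\Omega(\tau,w)$ as $\tau\to+\infty$, and let
\[
W(w)=\frac{\omega_d}{(4\pi)^d}\int_\Sigma w^d\,ds.
\]

a) \emph{Smooth positive weights.} Let $r>0$ be smooth. By Lemma \ref{collar} with $w=1$ and by \eqref{cyl1},
\[
c^{-d-1}W(r)\le\underline D(r)\le\overline D(r)\le c^{d+1}W(r)
\]
for every $c>1$. Hence $\underline D(r)=\overline D(r)=W(r)$.

b) \emph{Weights with small integral.} Fix the cylinder given by Lemma \ref{collar} for $r=1$ and $c=2$. By \eqref{cyl2},
\[
\overline D(w)\le C\Big(\e^d+\frac1\e\int_\Sigma w\,ds\Big)\qquad\text{for }0\le w\le1,\ 0<\e<1,
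\]
with $C$ independent of $w$ and $\e$. So $\overline D(w_j)\to0$ whenever $0\le w_j\le1$ and $\int_\Sigma w_j\,ds\to0$.

c) \emph{General weights.} Since $A_\Omega(\tau,b\varrho)=A_\Omega(b\tau,\varrho)$ for constants $b>0$, we may assume that $\varrho\le1$. Choose smooth functions $r_j$ with $0<r_j\le1$ such that $w_j=|\varrho-r_j|$ tends to $0$ in $L^1(\Sigma)$. Then $W(r_j)\to W(\varrho)$, and $\overline D(w_j)\to0$ by b). We have $G_\varrho\le G_{r_j}+G_{w_j}$ and $G_{r_j}\le G_\varrho+G_{w_j}$. Apply \eqref{sum} with $\tau_1=\tau/\theta$ and $\tau_2=\tau/(1-\theta)$, where $0<\theta<1$. Together with a), this yields
\begin{align*}
\overline D(\varrho)&\le\theta^{-d}\,W(r_j)+(1-\theta)^{-d}\,\overline D(w_j),\\
W(r_j)&\le\theta^{-d}\,\underline D(\varrho)+(1-\theta)^{-d}\,\overline D(w_j).
\end{align*}
Let $j\to\infty$ and then $\theta\to1$. We find $\overline D(\varrho)\le W(\varrho)\le\underline D(\varrho)$, which is \eqref{weyl}.
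\end{proof}

\begin{remark}
The argument gives the leading term only. It does not recover the estimate of $\lambda_k-2\eta_k$ proved in \cite{FPS}. It does reach the weaker hypotheses under which \eqref{weyl} is obtained there, after two small changes.

(i) \emph{Boundaries of class $C^{1,1}$.} The $C^2$ hypothesis served only to make $\bar\Omega$ smooth, and a $C^{1,1}$ diffeomorphism does equally well. To construct one, use the flow of a smooth inward transversal vector field to get $C^{1,1}$ coordinates $(x,s)\in\partial\Omega\times(-s_0,s_0)$. The zero set of a close smooth $C^1$-approximation of the function $s$ is a smooth hypersurface. By the implicit function theorem it is a graph $s=\beta(x)$, with $\beta\in C^{1,1}$ uniformly small. For a fixed $\zeta\in C_0^\infty(-s_0,s_0)$ with $\zeta(0)=1$, the map $(x,s)\mapsto(x,s+\zeta(s)\beta(x))$, extended by the identity, then carries $\Omega$ onto a smooth domain.

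(ii) \emph{Weights in $L^p$, $d<p<\infty$.} Use the Lieb--Thirring inequality $\tr(SQS)^p\le\tr(S^pQ^pS^p)$, valid for bounded operators $S,Q\ge0$ and $p\ge1$ (see \cite{Ar}). Take $S=\sqrt w$, and let $Q$ be the part of $TT^*$ with $\gamma_k>R\ge1$. Summing \eqref{pointwise} dyadically gives $\sum_{\gamma_k>R}\gamma_k^{-p}\phi_k^2\le CR^{d-p}$. Hence
\[
A_Z(\tau,w)\le CR^d+C\tau^pR^{d-p}\|w\|_{L^p}^p,
\]
and the choice $R=1+\tau\|w\|_{L^p}$ gives $A_Z(\tau,w)\le C(1+\tau\|w\|_{L^p})^d$. By H\"older's inequality and the trace embedding $H^1(X)\to L^{2p/(p-1)}(\partial X)$, we have $\|G_w\|\le C\|w\|_{L^p}$. So compactness of $G_w$ and the bound on $A_Z$ extend by truncation to all $0\le w\in L^p$. Lemmas \ref{transfer} and \ref{collar} are unchanged. Step b) becomes $\overline D(w)\le C\|w\|_{L^p}^d$, and in step c) one takes smooth positive $r_j\to\varrho$ in $L^p$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
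By \eqref{weyl} there are infinitely many eigenvalues, and $\lambda_k\to+\infty$. Since $A(\lambda_k-1)<k\le A(\lambda_k)$, formula \eqref{weyl} gives
\[
k\sim\frac{\omega_{n-1}\vol(\partial\Omega)}{(4\pi)^{n-1}}\,\lambda_k^{n-1}.
\]
Solving for $\lambda_k$ finishes the proof.
\end{proof}

\end{document}
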